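\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\a}{\alpha}
\renewcommand{\b}{\beta}
\renewcommand{\d}{\,\mathrm d}
\newcommand{\R}{\mathbb R}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bz}{\mathbf z}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bq}{\mathbf q}
\newcommand{\bn}{\mathbf n}
\newcommand{\ub}{\overline{\bu}}
\newcommand{\PP}{\mathbb P}
\newcommand{\I}{\mathcal I}
\newcommand{\SSS}{\mathcal S}
\newcommand{\E}{\mathscr E}
\newcommand{\dE}{\delta\mathscr E}
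\newcommand{\D}{\mathscr D}
\newcommand{\HH}{\mathscr H}
\newcommand{\MM}{\mathscr M}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diam}{\operatorname{diam}}

\begin{document}

\title[Multi-species flocking without a dispersion bound]{Hydrodynamic alignment with pressure:\\ multi-species flocking without a dispersion bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{35Q35, 76N10, 92D25}
\keywords{alignment, entropic pressure, multi-species, flocking, Morawetz identity}

\begin{abstract}
We consider multi-species alignment hydrodynamics in $\R^d$ with an unclosed pressure. Lu and Tadmor proved that such a crowd flocks, provided its diameter grows slowly enough. We remove this proviso. If the kernels are comparable to radially decreasing ones and the pressure is controlled by its trace, then every dissipative solution with finite initial moments has an asymptotic velocity distribution, and its internal energy tends to zero. If moreover the spectral gap of the communication array is not integrable, the solution flocks. Vacuum is allowed, and self-interactions need not be singular. Three smooth counterexamples show that no decay rate holds in this generality, and that neither structural assumption can be dropped. For non-vacuous regular patches we prove a uniform diameter bound and exponential decay, which Lu and Tadmor left open.
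\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction --- multi-species alignment with pressure}

\subsection{The hydrodynamic system}
Our subject is the large-time behavior of
\begin{equation}\label{eq:hydro}
\left\{\begin{aligned}
&\partial_t\rho_\a+\nabla\cdot(\rho_\a\bu_\a)=0,\\
&\partial_t(\rho_\a\bu_\a)+\nabla\cdot(\rho_\a\bu_\a\otimes\bu_\a+\PP_\a)
=\sum_{\b\in\I}\int\phi_{\a\b}(\bx,\bx')|\bu'_\b-\bu_\a|^{\sigma-2}(\bu'_\b-\bu_\a)\rho_\a\rho'_\b\d\bx'
\end{aligned}\right.
\end{equation}
for $t\ge0$ and $\bx\in\R^d$. A prime on a field denotes evaluation at $\bx'$. The index set $\I$ is finite or countable. Species $\a$ has density $\rho_\a$, velocity $\bu_\a$, symmetric pressure tensor $\PP_\a$ and mass $M_\a>0$, and $M:=\sum_\a M_\a<\infty$. As in \cite{LT}, cross-interactions are linear, while self-interactions are given by $p$-alignment with a fixed $p\ge1$:
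\[
\sigma=\sigma_{\a\b}:=2\quad(\a\ne\b),\qquad \sigma=\sigma_{\a\a}:=2p .
\]
The case $p=1$ is the hydrodynamic form of the Cucker--Smale model \cite{CS}. The kernels are symmetric in $(\a,\b)$ and in $(\bx,\bx')$, and may depend on time. They are bounded below by a symmetric array of non-increasing functions,
\begin{equation}\label{eq:lower}
\phi_{\a\b}(\bx,\bx')\ge k_{\a\b}(|\bx-\bx'|)\ge0 .
\end{equation}

\subsection{Entropic pressure and dissipation of energy}
Write $\rho_\a e_\a:=\frac12\tr\PP_\a$. For $p=1$, the pressure is called \emph{entropic} \cite{Tad23,LT} if $e_\a\geq 0$ and, for some heat flux $\bq_\a$,
\begin{equation}\label{eq:entropic}
\partial_t(\rho_\a e_\a)+\nabla\cdot(\rho_\a e_\a\bu_\a+\bq_\a)+\PP_\a:\nabla\bu_\a\le-2\rho_\a e_\a\sum_\b\int\phi_{\a\b}\rho'_\b\d\bx' .
\end{equation}
For $p>1$ the term $\b=\a$ is replaced by another non-positive term, which we shall not use. A \emph{strong entropic solution} is a Lipschitz solution on bounded patches $\SSS_\a(t)=\operatorname{supp}\rho_\a(t)$, whose boundaries move with the flow and satisfy
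\begin{equation}\label{eq:BC}
\PP_\a\bn=0,\qquad \bq_\a\cdot\bn=0 .
\end{equation}
This includes fixed boundaries with $\bu_\a\cdot\bn=0$. Introduce the internal energy, the total energy and the dissipation,
\[
U:=\sum_\a\int\rho_\a e_\a,\qquad \E:=\frac12\sum_\a\int\rho_\a|\bu_\a|^2+U,\qquad
\D:=\frac12\sum_{\a,\b}\iint\phi_{\a\b}|\bu_\a-\bu'_\b|^{\sigma}\rho_\a\rho'_\b .
\]
Adding \eqref{eq:entropic} to the balance of kinetic energy gives \cite[\S\S1.3, 3.1]{LT}
\begin{equation}\label{eq:energy}
\frac{\mathrm d}{\mathrm dt}\E\le-\D-\sum_{\a\ne\b}\iint\phi_{\a\b}\,\tr\PP_\a\,\rho'_\b .
\end{equation}

\subsection{Dissipative solutions}
Our main theorem needs only part of \eqref{eq:energy}, and it needs no regularity.

\begin{definition}\label{def:sol}
A \emph{dissipative solution} consists of non-negative measures $\rho_\a(t)$ of mass $M_\a$, Borel velocities $\bu_\a$, matrix-valued measures $\PP_\a(t)$ and an internal energy $U(t)\ge0$, with the following properties. For all $0\le t_1<t_2$ and all smooth compactly supported $\varphi(t,\bx)$ and $\bz(t,\bx)$,
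\begin{align}
\Big[\int\rho_\a\varphi\Big]_{t_1}^{t_2}&=\int_{t_1}^{t_2}\!\!\int(\partial_t\varphi+\bu_\a\cdot\nabla\varphi)\rho_\a,\label{eq:wmass}\\
\Big[\sum_\a\int\rho_\a\bu_\a\cdot\bz\Big]_{t_1}^{t_2}&=\int_{t_1}^{t_2}\sum_\a\int\Big(\rho_\a\bu_\a\cdot\partial_t\bz+(\rho_\a\bu_\a\otimes\bu_\a+\PP_\a):\nabla\bz\Big)\label{eq:wmom}\\
&\quad-\frac12\int_{t_1}^{t_2}\sum_{\a,\b}\iint\phi_{\a\b}|\bu_\a-\bu'_\b|^{\sigma-2}(\bu_\a-\bu'_\b)\cdot(\bz-\bz')\rho_\a\rho'_\b,\notag\\
\E(t_2)+\int_{t_1}^{t_2}\D&\le\E(t_1)<\infty .\label{eq:wenergy}
\end{align}
\end{definition}

A strong entropic solution, extended by zero, is dissipative. One may also exclude a null set of positive times in the definition. Limits in $t$ are then taken outside that set.

\section{Long-time behavior --- unconditional flocking}

Let $\ub:=\frac1M\sum_\a\int\rho_\a\bu_\a$ be the mean velocity, which is conserved. \emph{Flocking} means decay of the energy fluctuations,
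\[
\dE(t):=\frac12\sum_\a\int|\bu_\a-\ub|^2\rho_\a+U(t)=\E(t)-\frac M2|\ub|^2\longrightarrow0 .
\]
Connectivity at distance $r$ is measured by the spectral gap $\lambda_2(r)$ of \cite{HT,LT}. It is the largest constant such that
\begin{equation}\label{eq:gap}
\sum_{\a\ne\b}k_{\a\b}(r)|c_\a-c_\b|^2M_\a M_\b\ge\frac{\lambda_2(r)}M\sum_{\a,\b}|c_\a-c_\b|^2M_\a M_\b
\end{equation}
for all bounded families $(c_\a)$. For a single species we put $\lambda_2:=Mk$.

In the absence of pressure, a maximum principle for the velocities controls the diameter\footnote{In \cite{LT}, $D$ is defined as the sum of the diameters of the patches. What enters the decay estimate is the diameter of their union, as in \cite{HT}.}
$D(t):=\diam\bigcup_\a\SSS_\a(t)$, and heavy tails imply flocking \cite{HL,HT}. Pressure destroys the maximum principle. Lu and Tadmor \cite[Theorem 2.1]{LT}, extending the single-species theory of \cite{Tad23}, proved
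\begin{equation}\label{eq:LT}
\lambda_2(r)\gtrsim(1+r)^{-\eta},\quad D(t)\lesssim(1+t)^\gamma,\quad\eta\gamma<1
\quad\Longrightarrow\quad\dE(t)\lesssim e^{-ct^{1-\eta\gamma}} .
\end{equation}
The bound on $D(t)$ is an assumption about the solution. In \cite[Theorem 3.1]{LT} it is derived for singular self-interactions $\phi_{\a\a}=|\bx-\bx'|^{-d-2sp}$ with $d/2p<s<1$, on regular patches whose density stays uniformly away from vacuum.

Later work uses other additional information. The entropy method of \cite{Tad25} assumes uniform thickness. Carrillo, Choi and Tadmor \cite{CCT} treat all heavy tails, for the Reynolds stress generated by a Lagrangian flow with bounded velocities and compact support. Ha and Wang \cite{HW} and Markou \cite{Mar} treat the kinetic equation without compact support, assuming higher velocity moments. None of this information is available for a general entropic pressure.

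\subsection{Statement of main results}
Set
\[
\Psi_{\a\b}(r):=1+\Big|\int_1^rk_{\a\b}(z)^{1/\sigma}\d z\Big| .
\]
We make three assumptions, with some constant $\Lambda\ge1$.

First, the \emph{kernels} are comparable to their radial lower bounds, up to short-range terms:
\begin{equation}\tag{K}\label{K}
\begin{gathered}
\phi_{\a\b}(\bx,\bx')\le\Lambda\big(k_{\a\b}(r)+r^{-\sigma}\big),\qquad r=|\bx-\bx'|,\\
k_{\a\b}(\tfrac12)\le\Lambda,\qquad k_{\a\b}(r)\le\Lambda\big(1+k_{\a\b}(2r)\big)\ \text{ for }r\le\tfrac12 .
\end{gathered}
\end{equation}
The second line allows bounded kernels and power singularities of any order.

Second, the \emph{pressure} is comparable to the internal energy. With $|\PP|$ the sum of the singular values,
\begin{equation}\tag{P}\label{P}
\sum_\a\int|\PP_\a|\le\Lambda U\le\Lambda^2\sum_\a\int\tr\PP_\a .
\end{equation}
This holds for every positive semi-definite entropic pressure. In particular it holds for kinetic pressures, for scalar pressures, and for all entropic pressures when $d=1$.

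Third, the \emph{initial data} have finite moments:
\begin{equation}\tag{I}\label{I}
\sum_\a\int|\bx|^2\rho_{\a0}+\sum_{\a,\b}\iint\Psi_{\a\b}(|\bx-\bx'|)^\sigma\rho_{\a0}\rho'_{\b0}<\infty .
\end{equation}
For $p=1$ and uniformly bounded kernels, \eqref{I} asks only for a finite second moment.

\begin{theorem}[{\bf Unconditional flocking}]\label{thm:main}
Consider a dissipative solution of \eqref{eq:hydro}, \eqref{eq:lower}, under \eqref{K}, \eqref{P} and \eqref{I}.
\begin{enumerate}
\item[(i)] Whatever the tails of the kernels,
\[
U(t)\to0,\qquad\sum_\a\int\Big|\bu_\a-\frac{\bx}{1+t}\Big|^2\rho_\a\to0\qquad\text{as }t\to\infty .
\]
The image $\nu_t$ of $\sum_\a\rho_\a(t)$ under $\bx\mapsto\bx/(1+t)$ converges weakly, together with its second moments, to a measure $\nu$. Moreover $\dE(t)\to\frac12\int|\bv-\ub|^2\d\nu(\bv)$.
\item[(ii)] If the array is heavy-tailed,
\begin{equation}\label{eq:heavy}
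\int_1^\infty\lambda_2(r)\d r=\infty,
\end{equation}
then $\nu=M\delta_{\ub}$ and $\dE(t)\to0$.
\end{enumerate}
\end{theorem}

Nothing is assumed about $D(t)$, which may be infinite. For power laws, \eqref{eq:heavy} is the full range $\eta\le1$, endpoint included.

The proof, in appendix \ref{app:main}, rests on a family of Morawetz identities. For a gas or a kinetic equation without alignment, the quadratic member of the family is classical \cite{Che,Per,Ser}, and convergence of the rescaled density was studied in \cite{CCH}. Testing with general functions of $\bx/t$ is the method used to construct asymptotic velocities in scattering theory \cite{DG}. What we add is the observation that Hardy's inequality \emph{in time} controls the alignment term in all these identities by $\int\D\d t$, however far the crowd spreads.

\subsection{Three examples}
\emph{Fractional $p$-alignment.} Take finitely many species, bounded metric decreasing cross-kernels, and $\phi_{\a\a}=|\bx-\bx'|^{-d-2sp}$ with $0<s<1$. Then \eqref{K} holds. The function $\Psi_{\a\a}(|\cdot|)^{2p}$ is locally integrable, so \eqref{I} holds for bounded, compactly supported initial densities. Under \eqref{P} and \eqref{eq:heavy} we obtain flocking for all $d$, $p$ and $s$, with no lower bound on the density and no regularity of the patches. In particular, linear alignment is no longer confined to $d=1$.

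\emph{Polytropic gas.} The law $\PP_\a=\rho_\a^{a}\,\mathrm{Id}$ with $a>1$ and $U=\frac1{a-1}\sum_\a\int\rho_\a^a$ satisfies \eqref{P}. Theorem \ref{thm:main} therefore applies to weak solutions in $\R^d$ which obey \eqref{eq:wenergy}, although alignment does not damp their internal energy directly.

\emph{Kinetic equation.} Take a solution of the kinetic Cucker--Smale equation with a bounded decreasing kernel, finite second moments and the usual energy balance. Its velocity moments form a dissipative solution with $\PP\ge0$. Its velocity variance therefore tends to zero whenever $\int^\infty k=\infty$. By comparison, \cite{Mar} obtains rates and spatial cohesion for $\eta<1$ from a velocity moment of order greater than $2/(1-\eta)$.

\subsection{Sharpness}
Unlike \eqref{eq:LT}, theorem \ref{thm:main} gives no rate, bounds the kernels from above, and asks for more than $\tr\PP_\a\ge0$. None of these three features can be removed.

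\begin{theorem}\label{thm:sharp}
Let $p=1$ and $k(r)=(1+r^2)^{-\eta/2}$ with $0<\eta<1$. There exist global single-species solutions of \eqref{eq:hydro}, \eqref{eq:entropic}, \eqref{eq:BC}, smooth and with positive density on a moving compact interval or disc, with the following properties.
\begin{enumerate}
\item[(a)] \emph{No rate.} Here $d=1$, $\phi=k$, $\PP\ge0$, and $\limsup_{t\to\infty}\dE(t)/\omega(t)=\infty$ for a prescribed positive function $\omega(t)\to0$.
\item[(b)] \emph{No flocking without \eqref{K}.} Here $d=1$, $\phi\ge k$ is smooth, symmetric and independent of time, $\PP\ge0$, and $\dE(t)\to1$.
\item[(c)] \emph{No flocking without \eqref{P}.} Here $d=2$, $\phi=k$, $\tr\PP\ge0$, and $\dE(t)\to\frac12$.
\end{enumerate}
\end{theorem}

The constructions are in appendix \ref{app:sharp}. Splitting each solution into identical parts gives examples with any finite number of species and $\lambda_2=Mk$. Thus the bound on $D(t)$ cannot simply be deleted from \eqref{eq:LT}. All three examples exploit the freedom in the heat flux. We do not know what happens to (a)--(c) when $\bq=0$.

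\begin{remark}[{\bf The heavy tail is needed}]\label{rem:tail}
Let $\I=A\cup B$ be a partition of a finite index set, and let $\phi_{\a\b}=k_{\a\b}$ be smooth and bounded. Suppose that $k_{\a\b}\le k_*$ on $A\times B$, with $k_*$ decreasing and integrable. We use the classical escape argument. Concentrate each species at one point of a line: those in $A$ at $R$ with velocity $1$, and those in $B$ at $-R$ with velocity $-1$. All velocities remain in $[-1,1]$. As long as the least velocity in $A$ exceeds $\frac12$, and the largest in $B$ is below $-\frac12$, these two extremes move towards zero at rate at most $2Mk_*(2R+t)$. For large $R$ this rate has integral less than $\frac12$, so there is no flocking. For two species, and for arrays with power-law tails, such a partition exists whenever \eqref{eq:heavy} fails.
\end{remark}

\section{Non-vacuous patches --- uniform dispersion and exponential decay}

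We now return to the setting of \cite{LT}, without \eqref{K} or \eqref{P}. Assume there are at least two species and let $\zeta:=1-\max_\a M_\a/M>0$. We recall the weighted Poincar\'e inequality of He and Tadmor \cite{HT}, with its short proof.

\begin{lemma}\label{lem:poincare}
We have $\deg_\a:=\sum_{\b\ne\a}k_{\a\b}(r)M_\b\ge\zeta\lambda_2(r)$. For bounded functions $f_\a$ with overall mean $\bar f=\frac1M\sum_\a\int f_\a\rho_\a$,
\begin{equation}\label{eq:poincare}
\sum_{\a\ne\b}k_{\a\b}(r)\iint|f_\a-f'_\b|^2\rho_\a\rho'_\b\ge2\zeta\lambda_2(r)\sum_\a\int|f_\a-\bar f|^2\rho_\a .
\end{equation}
\end{lemma}

\begin{proof}
The first claim is \eqref{eq:gap} applied to the indicator of $\{\a\}$. Let $c_\a$ be the mean of $f_\a$. The left side of \eqref{eq:poincare} equals
\[
\sum_{\a\ne\b}k_{\a\b}|c_\a-c_\b|^2M_\a M_\b+2\sum_\a\deg_\a\int|f_\a-c_\a|^2\rho_\a .
\]
By \eqref{eq:gap} the first sum is at least $2\lambda_2\sum_\a M_\a|c_\a-\bar f|^2$. Now use the first claim in the second sum.
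\end{proof}

\begin{theorem}\label{thm:exp}
Consider a strong entropic solution with finitely many, but at least two, species. Assume \eqref{eq:lower} and \eqref{eq:heavy}, and that $\diam\SSS_\a(t)\le D_0$ for all $\a$ and $t$. Then there is $D_+<\infty$ such that
\[
D(t)\le D_+,\qquad\dE(t)\le e^{-2\zeta\lambda_2(D_+)t}\,\dE(0),\qquad\lambda_2(D_+)>0 .
\]
\end{theorem}

\begin{proof}
We apply the Lyapunov argument of Ha and Liu \cite{HL} to the centers of mass. The center of species $\a$ moves with a velocity within $\sqrt{2\dE/M_\a}$ of $\ub$. Hence
\[
D(t)\le R(t):=D(0)+2D_0+c_1\int_0^t\sqrt{\dE},\qquad c_1:=2\sqrt{2/\min_\a M_\a}.
\]
By \eqref{eq:energy} and lemma \ref{lem:poincare}, $\dE$ is non-increasing and $\frac{\mathrm d}{\mathrm dt}\dE\le-2\zeta\lambda_2(R)\dE$. Therefore
\[
\zeta\int_{R(0)}^{R(t)}\lambda_2(r)\d r=c_1\int_0^t\zeta\lambda_2(R)\sqrt{\dE}\le c_1\sqrt{\dE(0)} .
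\]
By \eqref{eq:heavy}, $R(t)$ is bounded by some $D_+$. Since $\lambda_2$ is non-increasing and not integrable, $\lambda_2(D_+)>0$. The decay estimate follows.
\end{proof}

The bound on the individual patches is already contained in the standing hypotheses of \cite{LT}, once these are taken uniformly in time.

\begin{corollary}\label{cor:exp}
In theorem \ref{thm:exp}, the bound on $\diam\SSS_\a(t)$ holds if $\rho_\a\ge\rho_->0$ on $\SSS_\a(t)$ and one of the following conditions is met uniformly in $t$.
\begin{enumerate}
\item[(i)] The patches are connected and satisfy an interior cone condition.
\item[(ii)] For some $d/2p<s<1$, Lipschitz functions $f$ on $\SSS_\a(t)$ satisfy
\[
|f(\bx)-f(\bx')|\le C_s\|f\|_{\dot W^{s,2p}(\SSS_\a(t))}|\bx-\bx'|^{s-d/2p}.
\]
\end{enumerate}
\end{corollary}

\begin{proof}
A patch $\SSS$ of diameter $L$ has volume $|\SSS|\le M/\rho_-$. In case (i), let the cones have radius $r_0$ and volume $c_0$. By connectedness, $\SSS$ contains at least $L/(3r_0)$ points at mutual distance at least $3r_0$. Their cones are disjoint, so $L\le3r_0|\SSS|/c_0$.

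In case (ii), let $f$ be the coordinate along a diameter. Then
\[
\|f\|_{\dot W^{s,2p}}^{2p}\le\iint_{\SSS\times\SSS}|\bx-\bx'|^{2p(1-s)-d}\le C|\SSS|L^{2p(1-s)} .
\]
Hence $L\le C|\SSS|^{1/2p}L^{1-d/2p}$, that is, $L^d\le C|\SSS|$.
\end{proof}

Condition (ii) is the embedding on which the proof of \cite[Theorem 3.1]{LT} is based. Corollary \ref{cor:exp} thus gives, for every heavy-tailed array, the uniform dispersion bound and exponential decay asked for in \cite[Remark 3.2]{LT}. For some $(s,p)$, the theorem in \cite{LT} is also stated for certain $\eta>1$. That range relies on measuring $D$ by the sum of the diameters, which does not detect species drifting apart as in remark \ref{rem:tail}, and we make no claim about it.

\appendix
\section{Unconditional flocking --- proof of theorem \ref{thm:main}}\label{app:main}

Throughout, $T:=1+t$ and $\by:=\bx/T$. Constants $C$ do not depend on $t$, $\a$ or $\b$.

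We use the superposition principle \cite[Theorem 8.2.1]{AGS}. If \eqref{eq:wmass} holds and $\int_0^{t_*}\!\int|\bu_\a|^2\rho_\a<\infty$, then there is a measure on absolutely continuous solutions of $\dot X=\bu_\a(t,X)$ on $[0,t_*]$ whose marginal at each time $t$ is $\rho_\a(t)$. With Minkowski's inequality and \eqref{eq:wenergy}, this gives
\begin{equation}\label{eq:second}
\sup_{t\geq 0}\sum_\a\int|\by|^2\rho_\a<\infty .
\end{equation}

\subsection{A Hardy inequality in time}

\begin{lemma}\label{lem:hardy}
The function
\[
h(t):=\sum_{\a,\b}T^{-\sigma}\iint\Psi_{\a\b}(|\bx-\bx'|)^\sigma\rho_\a\rho'_\b
\]
is integrable on $(0,\infty)$. Moreover, with $r=|\bx-\bx'|$,
\begin{equation}\label{eq:psi}
r^\sigma\phi_{\a\b}(\bx,\bx')\le C\Psi_{\a\b}(r)^\sigma,\qquad k_{\a\b}(T)\min(r,T)^\sigma\le C\Psi_{\a\b}(r)^\sigma .
\end{equation}
\end{lemma}

\begin{proof}
Drop the indices. For $r\ge2$, monotonicity gives $rk(r)^{1/\sigma}\le2(r-1)k(r)^{1/\sigma}\le2\Psi(r)$. For $r\le\frac12$ it gives $rk(2r)^{1/\sigma}\le\Psi(r)$. For $\frac12\le r\le2$ we have $k(r)\le\Lambda$. Since $\Psi\ge1$, assumption \eqref{K} yields $r^\sigma k(r)\le C\Psi(r)^\sigma$ for all $r$, and then the first bound in \eqref{eq:psi}. The second follows from $k(T)\le k(r)$ if $r\le T$, and from $\Psi(T)\le\Psi(r)$ if $r\ge T$.

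Let $X$ and $X'$ be trajectories of species $\a$ and $\b$, and put $r(t)=|X-X'|$. This function is absolutely continuous, and $\dot r=0$ a.e.\ on $\{r=0\}$. By \eqref{eq:lower},
\[
\Psi(r(t))\le\Psi(r(0))+\int_0^tG,\qquad G:=\phi_{\a\b}(X,X')^{1/\sigma}|\bu_\a(t,X)-\bu_\b(t,X')| .
\]
Hardy's inequality states that $t^{-1}\int_0^tG$ has $L^\sigma$ norm at most $\frac\sigma{\sigma-1}\|G\|_{L^\sigma}$. Hence
\[
\int_0^{t_*}T^{-\sigma}\Psi(r(t))^\sigma\d t\le C\Psi(r(0))^\sigma+C\int_0^{t_*}G^\sigma\d t .
\]
Integrate against the product of the two measures on trajectories, and sum over $\a,\b$. We get
$\int_0^{t_*}h\le Ch(0)+C\int_0^{t_*}\D$. By \eqref{I} and \eqref{eq:wenergy}, this is bounded independently of $t_*$.
\end{proof}

\subsection{Morawetz identities}
For a smooth $w:\R^d\to\R$ with bounded Hessian, set
\[
\MM_w(t):=\sum_\a\int\big(w(\by)+\nabla w(\by)\cdot(\bu_\a-\by)\big)\rho_\a .
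\]

\begin{lemma}\label{lem:mor}
The function $\MM_w$ is locally absolutely continuous, and
\begin{equation}\label{eq:mor}
\frac{\mathrm d}{\mathrm dt}\MM_w=\frac1T\sum_\a\int\nabla^2w(\by):\big(\rho_\a(\bu_\a-\by)\otimes(\bu_\a-\by)+\PP_\a\big)+\mathscr R_w,
\end{equation}
where $|\mathscr R_w|\le C\|\nabla^2w\|_\infty(\D+h)$.
\end{lemma}

\begin{proof}
First let $w$ have compact support. Use \eqref{eq:wmass} with $\varphi=w(\by)-\by\cdot\nabla w(\by)$, and \eqref{eq:wmom} with $\bz=\nabla w(\by)$. With $H=\nabla^2w(\by)$,
\[
\partial_t\varphi=\frac{\by\cdot H\by}T,\qquad\nabla\varphi=\partial_t\bz=-\frac{H\by}T,\qquad\nabla\bz=\frac HT .
\]
Adding the identities gives \eqref{eq:mor}, with $\mathscr R_w$ the alignment term in \eqref{eq:wmom}. Since $|\bz-\bz'|\le\|\nabla^2w\|_\infty\,r/T$, Young's inequality bounds its integrand by
\[
\|\nabla^2w\|_\infty\,\phi_{\a\b}\big(|\bu_\a-\bu'_\b|^\sigma+(r/T)^\sigma\big).
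\]
The bound on $\mathscr R_w$ now follows from \eqref{eq:psi}.

For general $w$, use $w(\by)\chi(\by/R)$, where $\chi$ is a smooth cutoff equal to $1$ on the unit ball. These functions have Hessians bounded uniformly in $R\geq 1$. Let $R\to\infty$ by dominated convergence, using \eqref{eq:second}, \eqref{P} and lemma \ref{lem:hardy}.
\end{proof}

For linear $w$ the lemma expresses conservation of the total momentum.

\subsection{Proof of part (i)}
For $w_0=\frac12|\by|^2$ we have
\[
\MM_{w_0}=\E-N,\qquad N:=\frac12\sum_\a\int|\bu_\a-\by|^2\rho_\a+U .
\]
By \eqref{eq:second}, $\MM_{w_0}$ is bounded. By \eqref{P}, the first term on the right of \eqref{eq:mor} is at least $cN/T$ when $w=w_0$. Since $\mathscr R_{w_0}$ is integrable, we conclude that
\begin{equation}\label{eq:N}
\int_0^\infty N(t)\frac{\d t}T<\infty .
\end{equation}
For general $w$, \eqref{P} bounds that same term in absolute value by $C\|\nabla^2w\|_\infty N/T$. Thus, for $t\ge t_1$,
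\begin{equation}\label{eq:cauchy}
|\MM_w(t)-\MM_w(t_1)|\le\|\nabla^2w\|_\infty\,\eps(t_1),\qquad\eps(t_1):=C\int_{t_1}^\infty\Big(\frac NT+\D+h\Big)\d t,
\end{equation}
and $\eps(t_1)\to0$ as $t_1\to\infty$. So every $\MM_w$ has a limit. Since $\E$ is monotone, $N=\E-\MM_{w_0}$ has a limit as well. By \eqref{eq:N} that limit is zero, which proves the first two assertions.

Next, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:close}
\Big|\MM_w(t)-\int w\d\nu_t\Big|\le\|\nabla w\|_{L^2(\nu_t)}\sqrt{2N(t)}\longrightarrow0 .
\end{equation}
Hence $\int w\d\nu_t$ converges for all $w\in C_c^\infty$. The family $\nu_t$ is tight by \eqref{eq:second}, so it converges weakly to a measure $\nu$ of mass $M$.

It remains to show that no energy escapes to infinity. Take $w_R=|\by|^2(1-\chi(\by/R))$, with $0\le\chi\le1$. Uniformly in $R$ we have $|\nabla^2w_R|\le C$ and $|\nabla w_R|\le C|\by|$. By \eqref{eq:cauchy} and \eqref{eq:close},
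\[
\limsup_{t\to\infty}\int w_R\d\nu_t\le\int w_R\d\nu_{t_1}+C\sqrt{N(t_1)}+C\eps(t_1).
\]
Let $R\to\infty$, and then $t_1\to\infty$. The right side tends to zero, so the second moments of $\nu_t$ converge to those of $\nu$.

Finally, \eqref{eq:close} with linear $w$ gives $\int\bv\d\nu=M\ub$, and with $w_0$ it gives $\E(t)\to\frac12\int|\bv|^2\d\nu$. Therefore $\dE(t)\to\frac12\int|\bv-\ub|^2\d\nu$. \qed

\subsection{Proof of part (ii)}
Let $g:\R^d\to[0,1]$ be $1$-Lipschitz, and put
\[
\mathcal V(t):=\iint|g(\by)-g(\by')|^2\d\nu_t\d\nu_t' .
\]
We have $|g(\by)-g(\by')|\le\min(r,T)/T$. The second bound in \eqref{eq:psi} therefore gives
\[
\sum_{\a,\b}k_{\a\b}(T)\iint|g(\by)-g(\by')|^\sigma\rho_\a\rho'_\b\le Ch(t).
\]
For two or more species, lemma \ref{lem:poincare} yields $\lambda_2(T)\mathcal V(t)\le Ch(t)$. For one species, H\"older's inequality yields $\lambda_2(T)\mathcal V(t)^p\le Ch(t)$.

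By part (i), $\mathcal V(t)$ converges. Since $h$ is integrable and $\lambda_2$ is not, the limit is zero. Thus every such $g$ is constant on the support of $\nu$, and $\nu$ is a point mass. Its mean is $\ub$, so $\nu=M\delta_{\ub}$ and $\dE(t)\to0$. \qed

\section{Counterexamples --- proof of theorem \ref{thm:sharp}}\label{app:sharp}

We describe a solution by a smooth family of diffeomorphisms $X(t,\cdot)$, defined on an interval or a disc of labels with mass measure $\mathrm dm$. In the disc, all fields are radial. The density is the image of $\mathrm dm$, and $V:=X_t=\bu(t,X)$. Put
\[
b(\bx):=\int\phi(\bx,\bx')\rho',\qquad U=\frac12\int\tr\PP\d\bx,\qquad\HH:=\int b\,\tr\PP\d\bx .
\]
In this appendix, a prime on a function of $t$ alone denotes its derivative. In all three examples $\ub=0$, so $\dE=\E$.

\begin{lemma}\label{lem:flux}
Suppose that $\PP$ is smooth and solves the momentum equation, with $\tr\PP\ge0$ and with $\PP\bn=0$ on the boundary. Then
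\begin{equation}\label{eq:virial}
2U=\int X\cdot V_t\d m+\frac12\iint\phi(X,X')(X-X')\cdot(V-V')\d m\d m' .
\end{equation}
If moreover
\begin{equation}\label{eq:budget}
\E'+\D+\HH\le0,
\end{equation}
then \eqref{eq:entropic} holds with a smooth heat flux satisfying $\bq\cdot\bn=0$.
\end{lemma}

\begin{proof}
Multiplying the momentum equation by $\bx$ and integrating gives \eqref{eq:virial}. Let
\[
\Gamma:=\partial_t(\rho e)+\nabla\cdot(\rho e\bu)+\PP:\nabla\bu+2b\rho e .
\]
The balance of kinetic energy gives $\int\Gamma=\E'+\D+\HH\le0$. The equation $\nabla\cdot\bq=\frac\rho M\int\Gamma-\Gamma$ has a right side of mean zero. It is solved, with $\bq\cdot\bn=0$, by one integration in $x$ or in the radius. Then $\Gamma+\nabla\cdot\bq\le0$.
\end{proof}

\subsection{Arbitrarily slow decay}
We repeatedly use the remaining internal energy to eject a very small mass at a very high speed.

Let $m\in[0,1]$ and $\kappa(r):=\int_0^rk$. For integers $N\ge8$ let $\pi_N(m):=m-m^N$. This function is concave, vanishes at the endpoints, and satisfies
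\[
0\le\pi_N\le1,\qquad\int_0^1\pi_N\ge\tfrac13,\qquad\pi_N(1-\tfrac1N)\ge\tfrac12,\qquad\partial_m\pi_N(0)-\partial_m\pi_N(1)=N .
\]
Let $\pi(t,m)$ be a convex combination of these functions, with locally finitely many weights depending smoothly on $t$. We use the Lagrangian form of the quantity $u+\kappa*\rho$, familiar from the one-dimensional theory \cite{CCTT}, and solve
\[
X_t=g-\int_0^1\kappa(X-X')\d m',\qquad g_t=-P_m,\qquad U'=-\int_0^1Pg_m\d m,
\]
where
\[
P:=a(t)\pi,\qquad a:=\frac{2U}{\int\pi X_m\d m}.
\]
Initially $X=m$, $U=1$, and $g$ is chosen so that $V=0$.

This is an ODE in $C^j\times C^j\times\R$ for every $j\ge1$. We have $g_m>0$ initially, $(g_m)_t=-a\pi_{mm}\ge0$, and $(X_m)_t=g_m-bX_m$ with $0<b\le1$. Therefore
\[
X_m\ge e^{-t},\qquad0<U\le1,\qquad0<a\le6e^tU .
\]
It follows that the solution is global and smooth. Differentiating the first equation in $t$ gives the momentum equation with pressure $P\ge0$. Also $U=\frac12\int PX_m\d m$, and
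\[
\E'+\D+\HH=U'+\int PV_m\d m+\int bPX_m\d m=0 .
\]
So lemma \ref{lem:flux} applies, and $\E\le1$.

Suppose the solution has been built on $[0,t_0]$, with $\pi=\pi_{N_0}$ near $t_0$. For $N\ge N_0$, switch $\pi$ to $\pi_N$ during $[t_0,t_0+N^{-1/2}]$, and then keep it fixed. In what follows, $c,C>0$ depend only on the solution up to $t_0$. On $[t_0,t_0+2N^{-1/2}]$ we obtain successively
\[
a\le CU\le C,\qquad\int g_m\d m\le C\sqrt N,\qquad\int X_m\d m\le C,\qquad U'\ge-C\sqrt N\,U .
\]
Hence $U\ge c$ and $a\ge c$ on this interval. For every $t_1\ge t_0+1$ we thus have
\[
\int_{t_0}^{t_1}P(t,1-\tfrac1N)\d t\ge cN^{-1/2} .
\]
The equations for $X$ and $g$ now give
\[
\int_{1-1/N}^1V(t_1)\d m\ge\frac c{\sqrt N}-\frac CN-\int_{1-1/N}^1\!\int_0^1|\kappa(X-X')|\d m'\d m .
\]
We have $\|X(t_1)\|_{L^2}\le1+\sqrt2\,t_1$, and $\kappa(r)=o(|r|)$ at infinity. So, for fixed $t_1$, the last term is $o(N^{-1/2})$ as $N\to\infty$. By Cauchy--Schwarz, $\E(t_1)\ge c^2/8$ for large $N$, and $c$ does not depend on $t_1$.

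At the $n$-th stage, first choose $t_1$ with $\omega(t_1)\le c^2/(8n)$, and then choose $N$. Restart from $t_1$. This proves (a). \qed

\subsection{A non-metric kernel}
We keep a hot gas between two thin walls, which are tied to each other by the kernel. The heat is then passed to a lighter pair of walls farther out, and so on.

\smallskip\noindent\emph{Step 1: motion of the walls.}
For $n\ge1$ let $B_n:=[3n+1,3n+2]$. Let $v_n(t)$ be a smooth function which
\begin{itemize}
\item vanishes for $t\le3n$, increases to $L_n$ on $[3n,3n+\frac12]$, and stays there until $3n+1$;
\item decreases to $1$ on $B_n$, and stays there until $3n+7$;
\item decreases to $0$ on $B_{n+2}$, and vanishes afterwards.
\end{itemize}
Put $\ell_n:=\int_0^tv_n$, $y_n:=1+\sum_{j\le n}\ell_j$, $Y_n:=y_n(\infty)$ and $Y_0:=1$. Choose $L_n$ recursively, so large that
\begin{equation}\label{eq:Ln}
L_n\ge8(Y_{n-1}+6),\qquad\frac1{L_n}\Big(608+36\int_0^{3L_n}k\Big)\le\frac18e^{-3n-9}.
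\end{equation}
Then $Y_n\le3L_n$, and $y_n\ge L_n/4$ for $t\ge3n+\frac34$. Also $y_n'\ge1$ on $[3n+\frac12,3n+7]$, $y'_n\le L_n+2$ on $[3n,3n+2]$, and $y'_n\le2$ afterwards.

Let $\chi_n(t)$ be smooth and non-decreasing, equal to $0$ for $t\le3n+\frac34$ and to $1$ for $t\ge3n+3$, with $0<\chi_n\le1/L_n$ on $B_n$. Set
\[
H_n:=(1+e^{-t})(\chi_n-\chi_{n+1}),\qquad a_n:=H_n/y_n .
\]
Then $H_n$ is supported in $[3n+\frac34,3n+6]$, and $\sum_nH_n=1+e^{-t}$ for $t\ge6$. Moreover
\begin{equation}\label{eq:an}
0\le a_n\le8/L_n,\qquad2a_ny_n'\le32/L_n,\qquad\min_{B_n}a_n>0 .
\end{equation}
Define a smooth function $f_n$, supported in $[L_n/4,\,y_n(3n+6)]$, by
\[
2f_n(y_n(t))\,y_n'(t)=a_n(t).
\]
It satisfies $0\le f_n\le4/L_n$. Below, $C_n$ denotes constants that depend only on the choices made so far and on the bump function $\theta$ of step 2.

\smallskip\noindent\emph{Step 2: the flow, the kernel and the pressure.}
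Let $m\in[-1,1]$. Take small masses $\eps_n<\frac14$ with $\eps_{n+1}\le\eps_n^3$, and set
\[
T_n:=\{|m|\ge1-\eps_n-\eps_n^3\},\qquad W_n:=\{1-\eps_n\le|m|\le1-2\eps_{n+1}\}.
\]
Then $|T_n|\le4\eps_n$ and $|T_n\setminus W_n|\le6\eps_n^3$. Let $\xi_n(m)$ be smooth, odd and non-decreasing, equal to $0$ outside $T_n$ and to $1$ for $m\ge1-\eps_n$. Let $0\le\theta\le1$ be an even bump function, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Define
\begin{gather*}
X:=m+\sum_n\ell_n(t)\xi_n(m),\qquad\phi:=k(|x-x'|)+\sum_n\psi_n,\\
\psi_n(x,x'):=\eps_n^{-2}f_n\Big(\frac{|x-x'|}2\Big)\,\theta\Big(\frac{x+x'}{\eps_n}\Big).
\end{gather*}
Both sums are locally finite. The velocity $V$ is odd and non-decreasing in $m$. The momentum equation and the boundary condition hold with the even pressure
\begin{equation}\label{eq:Pm}
P(t,m):=\int_m^1V_t\d m'+\int_m^1\!\!\int_{-1}^m\phi(X',X'')(V'-V'')\d m''\d m' .
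\end{equation}
Write $P=P_0+\sum_{j\geq 1}P_j$, where $P_j\ge0$ is the contribution of $\psi_j$.

If $\psi_j(x,x')\ne0$, then $x$ and $x'$ have opposite signs, and
\[
Y_{j-1}<|x|,|x'|\le y_j(3j+6)+\eps_j .
\]
This has three consequences. The kernel $\psi_j$ couples only labels in $T_j$. It couples none for $t\le3j$. For $t\ge3j+8$ it couples only labels with $|m|<1-\eps_j$, and these are at rest.

\smallskip\noindent\emph{Step 3: the energy inequality.}
Fix $n\ge3$ and $t\in[3n,3n+3]$. Then $V=0$ outside $T_{n-2}$, and only the kernels $\psi_j$ with $n-2\le j\le n$ contribute to $P$, $U$ and $\D$. The functions $X,V,V_t,V_{tt}$ are bounded by $C_n$. Write $\mathcal O$ for any quantity bounded, together with its time derivative, by $C_n\eps_{n-2}$.

The kinetic energy is $\mathcal O$, and so are the terms involving $V_t$ or $k$ in \eqref{eq:virial}, \eqref{eq:Pm} and $\D$. In the terms involving $\psi_j$, the pairs in $T_j^2\setminus W_j^2$ have measure at most $48\eps_j^4$. There the integrands and their time derivatives are at most $C_n\eps_j^{-3}$, so these pairs also contribute $\mathcal O$. For $m>0>m'$ in $W_j$ we have
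\[
\theta\Big(\frac{X+X'}{\eps_j}\Big)=1,\qquad V-V'=2y_j',\qquad\frac{X-X'}2=y_j-\frac{2-m+m'}2 .
\]
The last shift is at most $\eps_j$ and does not depend on $t$. From the definition of $f_j$ and \eqref{eq:virial} we find
\[
\E=\sum_ja_jy_j+\mathcal O=1+e^{-t}+\mathcal O,\qquad\D=\sum_j2a_jy_j'+\mathcal O,\qquad P_j\le a_j+C_n\eps_{n-2} .
\]
For small $\eps_{n-2}$ this gives $P_j\le9/L_j$. Moreover $P_j$ vanishes where $|X|>3L_j$.

For every $j\geq 1$, the contribution of $\psi_j$ to $\int b\d x$ is at most $|T_j|\cdot\eps_j^{-2}(4/L_j)\cdot4\eps_j\le64/L_j$. Hence
\[
\int_{|x|\le R}b\d x\le64+4\int_0^Rk .
\]
Combining these bounds with \eqref{eq:Ln} and \eqref{eq:an},
\[
\D+\HH\le\sum_{j=n-2}^n\frac1{L_j}\Big(32+9\cdot64+36\int_0^{3L_j}k\Big)+C_n\eps_{n-2}\le\frac38e^{-t}+C_n\eps_{n-2}.
\]
Since $\E'\le-e^{-t}+C_n\eps_{n-2}$, inequality \eqref{eq:budget} holds when $\eps_{n-2}$ is small.

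\smallskip\noindent\emph{Step 4: positivity of the pressure.}
It suffices to consider $m\ge0$. The double integral in \eqref{eq:Pm} is non-negative, and $V_t\ge0$ unless $t$ lies in some $B_n$. On $B_n$ the later walls have not yet started to move. With $\gamma(m):=\min\big(1,(1-m)/\eps_n\big)$, we therefore have
\[
P_n\ge(a_n-C_n\eps_n)\gamma(m),\qquad\int_m^1V_t\d m'\ge-C_n\min(1-m,2\eps_{n-2})\ge-2C_n\eps_{n-2}\gamma(m).
\]
By \eqref{eq:an}, $P\ge0$ when $\eps_{n-2}$ is small.

Choose the $\eps_n$ successively to meet these requirements, and start the solution at $t=9$. Lemma \ref{lem:flux} applies, and $\E(t)\to1$. This proves (b). \qed

\subsection{An indefinite pressure}
A slowly expanding core is surrounded by ever lighter shells, which hand the kinetic energy from one to the next.

Let the labels $\xi$ fill the unit disc, with $\mathrm dm=\mathrm d\xi/\pi$.

\smallskip\noindent\emph{Step 1: reduction.}
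Any radial flow for which the right side of \eqref{eq:virial} is positive admits a pressure with non-negative trace. To see this, let $F(\varrho)\mathbf e$, with $\varrho=|\bx|$ and $\mathbf e=\bx/\varrho$, be $\rho(\partial_t\bu+\bu\cdot\nabla\bu)$ minus the alignment force. Let $R_{\rm out}(t)$ be the radius of the patch. Choose a smooth radial $\vartheta\ge0$, supported in $R_{\rm out}/2<\varrho<R_{\rm out}$, whose integral is the right side of \eqref{eq:virial}. That is, $\int\vartheta\d\bx=\int\varrho F\d\bx$. Set
\[
\PP:=P_\varrho\,\mathbf e\otimes\mathbf e+(\vartheta-P_\varrho)(\mathrm{Id}-\mathbf e\otimes\mathbf e),\qquad P_\varrho:=\varrho^{-2}\int_0^\varrho\big(z\vartheta(z)-z^2F(z)\big)\d z .
\]
Then $\PP$ is smooth, $\nabla\cdot\PP=-F\mathbf e$, $\tr\PP=\vartheta$, and $\PP\bn=0$ on the boundary. So we only need a flow satisfying $U>0$ and \eqref{eq:budget}.

Let $G(\bx):=(1+|\bx|^2)^{1-\eta/2}/(2-\eta)$, so that $\nabla G=k\,\bx$, and put $Q(t):=\iint G(X-X')$. Then \eqref{eq:virial} gives
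\begin{equation}\label{eq:EQ}
2U=\int X\cdot V_t\d m+\tfrac12Q',\qquad\E=\frac14\Big(\int|X|^2\d m\Big)''+\tfrac14Q' .
\end{equation}

\smallskip\noindent\emph{Step 2: the flow.}
Let $\tau:=\log t$, with $t$ large. Set $W(r):=\iint G(r(\xi-\xi'))\d m\d m'$. By dominated convergence, $W(r)\sim c_\eta r^{2-\eta}$ as $r\to\infty$, and this relation may be differentiated twice. Define $r(t)$ by $c_\eta r^{2-\eta}=t/\tau^2$.

Since $\eta<1$, we can fix $a$ with $\frac1{2(2-\eta)}<a<\frac12$. Let $\chi\ge0$ be smooth and supported in $[-1,1]$, with $\sum_n\chi(\cdot-n)^2=1$. For a small $\delta>0$ put
\[
R(t):=t(1+a/\tau),\qquad\ell_n(t):=R(t)\,\chi(\delta\log\tau-n).
\]
Let $A_n$ be the boundary annulus of mass $\eps_n$, where $\eps_{n+1}\le\eps_n^2$. Let $Z_n=z_n(|\xi|)\,\xi/|\xi|$ be smooth and supported in $A_n$, with $z_n$ non-decreasing, $\|Z_n\|_{L^2}=1$ and $0\le z_n\le2\eps_n^{-1/2}$. The flow is
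\[
X:=r(t)\xi+\sum_n\ell_n(t)Z_n(\xi).
\]

\smallskip\noindent\emph{Step 3: the error terms.}
On the compact time interval where $n\le\delta\log\tau\le n+1$, only $\ell_n$ and $\ell_{n+1}$ are non-zero. We claim that the following relations hold there, up to errors of size $C_n\eps_n^{\eta/2}$, with $C_n$ independent of the masses:
\begin{equation}\label{eq:approx}
\begin{gathered}
2U\approx\sum_j\ell_j\ell_j''+\tfrac12rr''+\tfrac12\big(W(r)\big)',\qquad
\E\approx\tfrac14\big(R^2+\tfrac12r^2\big)''+\tfrac14\big(W(r)\big)',\\
\D\approx\tfrac12(r'/r)^2\,rW_r(r),\qquad\HH\approx0 .
\end{gathered}
\end{equation}
The relation for $\E$ also holds after one differentiation in time.

In the single integrals of \eqref{eq:EQ}, the cross terms $\int\xi\cdot Z_j$ and $\int Z_n\cdot Z_{n+1}$ are at most $2\eps_n^{1/2}$. In $Q'$, $Q''$ and $\D$, pairs of labels outside $A_n$ give the stated values up to $C_n\eps_n$. On the remaining pairs, the integrands are bounded by a constant times
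\[
k(|X-X'|)|V-V'|^2+(1+|X-X'|)^{1-\eta}\big(|V-V'|+|V_t-V'_t|\big).
\]
Put $Z:=|Z_n|+|Z_{n+1}|$, so that $\|Z\|_{L^2}\le2$. The second term is at most $C_n(1+Z(\xi)+Z(\xi'))^{2-\eta}$.

The first term obeys the same bound when $\xi\in A_n$ and $\xi'\notin A_n$. Indeed, $\chi\ge0$ implies $(\ell_j')^2\le C_n\ell_j$. With $Y:=\sum_j\ell_j|Z_j|\le C_nZ$, this gives $|V-V'|^2\le C_n(1+YZ)$, while $k(|X-X'|)\le C_n(1+Y)^{-\eta}$.

These pairs have measure at most $2\eps_n$, so H\"older's inequality bounds their contribution by $C_n\eps_n^{\eta/2}$. On $A_n\times A_n$, the first term contributes at most $4\eps_n\int|V|^2\le C_n\eps_n$.

Finally, $R_{\rm out}\ge R\,\eps_n^{-1/2}$. On the support of $\vartheta$ we therefore have $b\le\eps_n+k(R_{\rm out}/2-r)\le C_n\eps_n^{\eta/2}$. This bounds $\HH$ and proves the claim.

\smallskip\noindent\emph{Step 4: the main terms.}
As $t\to\infty$,
\[
\big(W(r)\big)'\sim\frac1{\tau^2},\qquad\big(W(r)\big)''=o\Big(\frac1{t\tau^2}\Big),\qquad\tfrac12(r'/r)^2\,rW_r\sim\frac1{2(2-\eta)\,t\tau^2},
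\]
and
\[
RR''\sim-\frac a{\tau^2},\qquad(R^2)''\to2,\qquad(R^2)'''\sim-\frac{4a}{t\tau^2},\qquad\sum_j\ell_j\ell_j''\ge RR''-\frac{C\delta^2}{\tau^2}.
\]
Since $r^2\le Ct^{2/(2-\eta)}$ and $\eta<1$, the terms $rr''$, $(r^2)''$ and $t(r^2)'''$ decay like a power of $t$. Apart from the errors in \eqref{eq:approx}, we thus have
\[
2U\ge\frac{\frac12-a-C\delta^2+o(1)}{\tau^2},\qquad\E'+\D+\HH=\frac{\frac1{2(2-\eta)}-a+o(1)}{t\tau^2},\qquad\E\to\frac12 .
\]
Fix $\delta$ with $C\delta^2<\frac12-a$, and start the solution at a large time. Then choose the $\eps_n$ so small that the errors are $o(1/(t\tau^2))$ and preserve both signs. We obtain $U>0$ and \eqref{eq:budget}, while $\E(t)\to\frac12$. This proves (c). \qed

\end{document}
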